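\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\sC{\mathsf{C}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}
\def\sQ{\mathsf{Q}}
\def\sS{\mathsf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Jones Polynomial of Random Knots \\ at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two independent random permutations of $n$ symbols define a random knot, by means of a grid diagram. We prove a central limit theorem for its Jones polynomial. The values at $e^{2\pi i/k}$, for $k=5$ and $k \geq 7$, converge in distribution to independent complex Gaussians with variances $k/(4\sin^2(2\pi/k))$. No scaling by $n$ is needed, and these values are asymptotically independent of the normalized writhe.

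The main step is a spectral gap for the operation of joining two random strands of a tangle, which holds in every tensor power of the Jones representation.
\end{abstract}

\section{Introduction}

Let $n \geq 3$, and let $\sigma,\tau:\Z_n \to \{1,\dots,n\}$ be bijections. For every $i \in \Z_n$ draw the two segments
$$ (\sigma(i),\tau(i)) \;\longrightarrow\; (\sigma(i),\tau(i+1)) \;\longrightarrow\; (\sigma(i+1),\tau(i+1)) \;, $$
and let vertical segments pass over horizontal ones. The result is a \emph{grid diagram} of a knot, and every knot has such a diagram~\cite{Cr}. The \emph{random grid knot} $K_n$ is obtained by choosing $\sigma$ and $\tau$ uniformly and independently.

Even-Zohar, Hass, Linial and Nowik~\cite{EHLN} studied the distribution of knot invariants in this model and in the Petaluma model, which corresponds to one particular choice of $\sigma$. They obtained formulas for moments of the finite type invariants of orders two and three. Even-Zohar~\cite{EZ} found the limit distribution of the writhe of a random framed petal knot, and showed that it is not Gaussian. See~\cite{survey} for a survey, and~\cite{EHLN2,Do,Vi} for further results.

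The invariants of orders two and three come from the first Taylor coefficients of the Jones polynomial $V_K(t)$ at $t=1$. Like the writhe, they are sums over bounded sets of crossings, and this is what makes their moments accessible. Here we turn to values of the polynomial itself, which depend on all the crossings at once. Let $\cL = \{5,7,8,9,\dots\}$, and for a \emph{level} $k \in \cL$ put
$$ J_k(K) \;=\; \frac{2\sin(2\pi/k)}{\sqrt{k}}\; V_K\!\left(e^{2\pi i/k}\right). $$
Let $Z_k$, $k \in \cL$, be independent complex Gaussians with density $\frac1\pi e^{-|z|^2}$.

\begin{thm}\label{main}
For every finite set $F \subset \cL$,
$$ \big(J_k(K_n)\big)_{k \in F} \;\;\xrightarrow[\;n \to \infty\;]{D}\;\; (Z_k)_{k \in F}\;. $$
\end{thm}

For example, $V_{K_n}(e^{2\pi i/5})$ is asymptotically a complex Gaussian with variance about $1.38$, although $K_n$ is drawn with order $n^2$ crossings. The omitted levels are true exceptions. For $k \in \{1,2,3,4,6\}$ the value $V_K(e^{2\pi i/k})$ lies in a lattice, so no continuous limit is possible.

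The closest earlier result is due to Freedman, Larsen and Wang~\cite{FLW}. They found a Gaussian law at these roots of unity for closures of random braids, where first the length of the braid tends to infinity, and only then the number of strands. Dunfield and Wong~\cite{DW} obtained an analog for random Heegaard splittings. In such an iterated limit the random word has unlimited time to equidistribute in a fixed compact group. A grid diagram has $n$ rows and order $n$ strands, so the relevant Hilbert space has exponential dimension, while each vertical strand takes part in only two moves. Moreover, about two thirds of the rows create or remove a pair of strands, and are not unitary. To our knowledge, Theorem~\ref{main} is the first limit law for these values in any of the grid, petal or polygon models.

Very little of the randomness is needed in the end. Let $M = 4\lceil \log^2 n \rceil$, with $n$ large. For $s \in \{0,1\}^{M/2}$, let $K_n^s$ be the diagram obtained from $K_n$ by exchanging rows $n-2i+1$ and $n-2i+2$ whenever $s_i=1$. Write $J=(J_k)_{k\in F}$ and $Z = (Z_k)_{k \in F}$.

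\begin{thm}\label{quenched}
For every bounded continuous function $h$ on $\C^F$,
$$ 2^{-M/2}\sum_{s} h\big(J(K_n^s)\big) \;\xrightarrow[\;n\to\infty\;]{}\; \E\, h(Z) \qquad\text{in probability.} $$
\end{thm}

Since every $K_n^s$ is distributed as $K_n$, this implies Theorem~\ref{main}. It also separates the Jones polynomial from the writhe $w$ of the diagram, and from the order of the columns.

\begin{cor}\label{indep}
Let $h$ be as above, and let $g$ be bounded and uniformly continuous. Then
$$ \E\big[h(J(K_n))\,g(w(K_n)/n)\big] \;-\; \E\,h(Z)\cdot\E\,g(w(K_n)/n) \;\longrightarrow\; 0 \;, $$
and $\E[\,h(J(K_n)) \mid \sigma\,] \to \E\,h(Z)$ in probability.
\end{cor}

In Section~\ref{section-knots} we scan the diagram row by row, and regard the part already scanned as a random vector. The moments of this vector lie in a space described in Section~\ref{section-space}. Section~\ref{section-gap} contains the main step, a spectral gap for the operation of joining two random strands. In Section~\ref{section-moments} we deduce that the moments approach those of a uniformly random direction. The rate is fast enough to survive conditioning on the diagram having one component. The proofs are completed in Section~\ref{section-limit}.

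Apart from standard properties of Temperley--Lieb algebras, we rely on the density theorem of~\cite{FLW}. The general plan of controlling moments by a spectral gap in a tensor power is familiar from random quantum circuits~\cite{BHH}.

\section{Random Grid Knots}\label{section-knots}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the levels, on the order of the moments, and on the parameter $L$ of Section~\ref{regular}. They never depend on $n$ or on the number of strands.

\subsection{Tangles and the Bracket}

Fix $k \in \cL$, and put
$$ A = ie^{-\pi i/2k}, \qquad d = -A^2-A^{-2} = 2\cos\frac{\pi}{k}, \qquad \kappa_k = \frac{\sqrt k}{2\sin(\pi/k)} \;. $$
Let $[K]$ be the Kauffman bracket at $A$, normalized so that a circle has value $d$. Since $A^{-4}=e^{2\pi i/k}$,
\begin{equation}\label{bracket}
J_k(K) \;=\; (-A^3)^{-w(K)}\,[K]\,/\,\kappa_k \;.
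\end{equation}
We recall four standard facts~\cite{J83,J87,GHJ,KL}.

\begin{enumerate}[(T1)]
\item
For even $m$, consider linear combinations of tangle diagrams with $m$ endpoints on top and none below. Let $\langle\phi,\psi\rangle$ be the bracket of the link obtained by placing the upside-down mirror image of $\phi$ on top of $\psi$. This form is positive semidefinite, and the quotient by its null space is a Hilbert space $\cV_m$. Tangles act as linear maps between these spaces, and the mirror image acts as the adjoint. Braids are unitary. Isotopic tangles agree up to a factor of modulus one.
\item
Tangles with $m$ endpoints on each side carry the trace $\tr(a) = d^{-m}[\text{closure of } a]$. The quotient by the null space of $\langle a,a'\rangle = \tr(a^*a')$ is a $C^*$-algebra
$$ \cA_m \;=\; \bigoplus_j \End(\cV_{m,j}) \;, \qquad 0 \leq j \leq k-2,\quad j \equiv m \bmod 2 \;, $$
with $\cV_{m,0}=\cV_m$. If $\pi_j$ is the action on $\cV_{m,j}$ and $\Delta_j = \sin\frac{(j+1)\pi}{k}/\sin\frac{\pi}{k} \geq 1$, then $\tr(a) = d^{-m}\sum_j \Delta_j \Tr\pi_j(a)$. The dimension of $\cV_{m,j}$ counts walks of length $m$ from $0$ to $j$ on the path $\{0,\dots,k-2\}$, so
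\begin{equation}\label{dim}
\dim \cV_{m,j} \;=\; \kappa_k^{-2}\,\Delta_j\, d^m\left(1+O(e^{-cm})\right).
\end{equation}
\item
As a module over $\cA_{m-b}\otimes\cA_b$, we have $\cV_m = \bigoplus_j \cV_{m-b,j}\otimes\cV_{b,j}$.
\item
Let $e \in \cA_2$ be the projection given by $1/d$ times the cup-cap diagram. Turned sideways, $d^2e-1$ is $d$ times the Jones--Wenzl idempotent on two strands. A circle around this idempotent multiplies it by $-A^6-A^{-6}=2\cos(3\pi/k)$.
\end{enumerate}

\begin{thm}[\cite{FLW}, Theorem 0.1]\label{density}
For $k \in \cL$ and $b \geq 5$, the closure of the image of the braid group $B_b$ in $\prod_j U(\cV_{b,j})$ contains $\prod_j SU(\cV_{b,j})$.
\end{thm}

\subsection{Scanning the Diagram}

Each row of $K_n$ joins two columns, and passes behind the columns in between. From bottom to top, these $n$ pairs are the edges of a uniformly random Hamiltonian cycle on the columns, listed in uniformly random order.

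After $t$ rows, call a column \emph{new}, \emph{open} or \emph{finished} if it has been met $0$, $1$ or $2$ times. Let $m_t$ be the number of open columns. A row is a \emph{cup} if it joins two new columns, a \emph{slide} if it joins an open column to a new one, and a \emph{cap} if it joins two open columns. Let $\omega$ be the word that lists the types of the $n$ rows. It determines all the $m_t$.

The first $t$ rows form a tangle $\psi_t \in \cV_{m_t}$. We normalize its squared length by
$$ X_t \;=\; d^{-m_t/2}\,\|\psi_t\|^2 \;. $$
Then $X_0=1$, and $X_t$ changes only at caps.

Given $\omega$, the \emph{free model} chooses the two columns of each row uniformly among all those allowed by its type. The number of choices depends only on $\omega$, so all outcomes are equally likely. The result may be a link. Conditioning it to have one component gives the law of $K_n$ given $\omega$. Expectation in the free model is denoted by $\E^*$.

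\subsection{Regular Words}\label{regular}

Let $T = \lceil n^{1/3}\rceil$. We call $\omega$ \emph{$L$-regular} if the first $T$ rows are cups, the last $T$ rows are caps, $m_t \geq \frac12\min(t,n-t)$ for all $t$, and
\begin{equation}\label{sums}
\sum_{\text{caps}}\frac1t \;+\; \sum_{\text{all rows}}\frac{2(n-t)-m_t}{(n-t)^2} \;+\; \sum_{\text{non-caps}}\frac{1}{n-t} \;+\; \sum_{\text{cups}}\frac{n^{3/4}}{(n-t)^{7/4}} \;\;\leq\;\; L \;.
\end{equation}
The sums run over rows $t<n$ of the indicated type. All their terms are nonnegative.

\begin{lemma}\label{typical}
For every $\varepsilon>0$ there is $L$ such that, for large $n$, the word of $K_n$ is $L$-regular with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
We have $m_t = 2t-2Y_t$, where $Y_t$ counts adjacent pairs in the random $t$-subset $\tau^{-1}\{1,\dots,t\}$ of $\Z_n$. Its mean is $t(t-1)/(n-1)$. Hence $Y_T=0$ with high probability. For $t \leq n/2$ the mean is at most $t/2$, and replacing one element changes $Y_t$ by at most $2$. By Azuma's inequality, $Y_t > 3t/4$ has probability at most $e^{-ct}$, which we sum over $t \geq T$. The upper half is symmetric.

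Row $t$ is a cap with probability at most $(t/n)^2$, a non-cap with probability at most $2\frac{n-t}{n-1}$, and a cup with probability at most $(\frac{n-t}{n-1})^2$. The mean of $2(n-t)-m_t$ is at most $2(n-t)^2/(n-1)$. Thus the left side of~(\ref{sums}) has bounded mean, and Markov's inequality applies.
\end{proof}

From now until Section~\ref{finish} we fix $L$ and condition on an $L$-regular word. All estimates are uniform in that word.

\begin{lemma}\label{compare}
If $t<n$ and $Y \geq 0$ depends only on the first $t$ rows, then
$$ \E\, Y \;\leq\; C\sqrt{\frac{n}{n-t}}\;\;\E^*Y \;. $$
\end{lemma}

\begin{proof}
As long as no loop has closed, the $m$ open columns are the ends of $m/2$ paths. A free cap then closes a loop with probability $1/(m-1)$, whatever the past. So the first $t$ rows of $K_n$ follow the free model conditioned on closing no loop, and the density is at most $\prod(1+1/m_i)$ over the caps $i \leq t$. For $i \leq n/2$ use $1/m_i \leq 2/i$. For $i>n/2$ use
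$$ \frac{1}{m_i} \;\leq\; \frac{1}{2(n-i)} + \frac{2(n-i)-m_i}{(n-i)^2} \;. $$
By~(\ref{sums}), the logarithm of the density is at most $\frac12\log\frac{n}{n-t}+C$.
\end{proof}

\section{The Moment Space}\label{section-space}

\subsection{Layers}

To study moments, fix a list $k_1,\dots,k_r \in \cL$, with repetitions allowed. We call its entries \emph{layers}. From here on $\cV_m$ and $\cA_m$ denote tensor products over the layers, $j=(j_1,\dots,j_r)$ is a multi-index, and a tangle acts on all layers at once. Let $\delta$ be the product of the $r$ values of $d$, and let $\kappa = \prod_i\kappa_{k_i}$.

The \emph{moment space} is $\cH_m = \End(\cV_m)$, with inner product $\Tr(v^*v')$. A tangle $D$ acts on it by $v \mapsto DvD^*$. Factors of modulus one cancel, so this action depends only on the isotopy type of~$D$.

Let $\Gamma$ be the group of permutations of the layers that preserve their levels. Each $\gamma \in \Gamma$ gives a unitary $U_\gamma$ on $\cV_m$, which commutes with tangles. Let $P$ be the orthogonal projection of $\cH_m$ onto the span of the $U_\gamma$. By Schur--Weyl duality, $Pv$ is the average of the conjugates of $v$ by Haar unitaries, one independent unitary for each level. Define
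$$ \iota_\gamma:\cA_m\to\cH_m \;, \qquad \iota_\gamma a \;=\; \kappa\,\delta^{-m/2}\,U_\gamma\,\pi_0(a) \;. $$
The norm on $\cA_m$ is $\|a\|^2=\tr(a^*a)$ unless stated otherwise. By (T2), $\|\iota_\gamma a\|\leq\kappa\|a\|$.

For an unordered pair $pq$ in $\{1,\dots,m\}$, let $C_{pq}:\cV_m\to\cV_{m-2}$ be the cap that joins $p$ and $q$ behind the other strands. Then $C_{pq}C_{pq}^*=\delta$, and $C_{pq}^*C_{pq}=\delta e_{pq}$ for a projection $e_{pq}\in\cA_m$. Let $\sC_{pq}:\cH_m\to\cH_{m-2}$ be the action of this cap, and put
$$ \sQ_{pq} \;=\; \sC_{pq}^*\sC_{pq} \;:\; v\mapsto\delta^2e_{pq}\,v\,e_{pq} \;, \qquad \sQ \;=\; \binom{m}{2}^{-1}\sum_{p<q}\sQ_{pq} \;, \qquad f_{pq} \;=\; \delta^2e_{pq}-1 \;. $$
The same formulas define $\sQ_{pq}$ and $\sQ$ on $\cA_m$, and $\sQ_{pq}\iota_\gamma=\iota_\gamma\sQ_{pq}$. Note that
\begin{equation}\label{capinv}
\sC_{pq}\,\iota_\gamma 1 \;=\; \iota_\gamma 1 \;, \qquad \sC_{pq}^*\,\iota_\gamma 1 \;=\; \iota_\gamma(1+f_{pq}) \;.
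\end{equation}
The following is proved in Section~\ref{section-gap}.

\begin{prop}\label{gap}
For every list of layers and all sufficiently large even $m$, we have on $\cH_m$
$$ \sQ \;\leq\; \left(1+m^{-1.01}\right)P \;+\; \left(1-\frac3m\right)(1-P) \;. $$
\end{prop}

\subsection{Supports}

We need a braided version of the Hoeffding decomposition~\cite{Ho}. Related commuting squares appear in~\cite{GK}.

For $R\subseteq\{1,\dots,m\}$, let $\beta_R$ be the braid that takes the strands of $R$, in their order, behind the others to the right end. Call $a\in\cA_m$ \emph{trivial on $R$} if $\beta_Ra\beta_R^{-1}\in\cA_{m-|R|}\otimes1$. In each layer, such elements are spanned by tangles in which the strands of $R$ are vertical and lie behind everything else.

Let $\sE_x$ be the orthogonal projection onto the subalgebra of elements trivial on $\{x\}$. It is a conditional expectation, so it commutes with multiplication by elements of that subalgebra. It acts on each layer by a partial trace: join the two endpoints at $x$ by an arc behind the diagram, divide by $d$, and add a vertical strand at the very back. If $a$ is trivial on $R$, then this description shows that $\sE_xa$ is trivial on $R\cup\{x\}$. Hence the $\sE_x$ commute, and $\sE_R=\prod_{x\in R}\sE_x$ projects onto the elements trivial on $R$. We obtain an orthogonal decomposition
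$$ a \;=\; \sum_S a_S \;, \qquad a_S \;=\; \prod_{x\in S}(1-\sE_x)\prod_{x\notin S}\sE_x\;a \;. $$
The component $a_S$ has \emph{support} $S$ and \emph{degree} $|S|$. Components of degree $0$ are scalars. There are none of degree $1$, since $\cA_1=\C$.

Define three operators on $\cA_m$ by
$$ \sG_{pq}=\sE_p\sE_q \;, \qquad \sH_{pq}=(1-\sE_p)(1-\sE_q) \;, \qquad \sF_{pq}\,a=f_{pq}\,\sG_{pq}a \;. $$

\begin{lemma}\label{local}
Let $p<q$.
\begin{enumerate}
\item $\sE_pf_{pq}=\sE_qf_{pq}=0$, and $f_{pq}$ is trivial outside $[p,q]$. The elements $f_{pq}$ are mutually orthogonal.
\item $\sF_{pq}=\sH_{pq}\sF_{pq}$, and $\;\sQ_{pq}=\sG_{pq}+\sF_{pq}+\sF_{pq}^*+\sH_{pq}\sQ_{pq}\sH_{pq}$.
\item If $R$ lies strictly between $p$ and $q$, then $\sE_Rf_{pq}$ has operator norm at most $Ce^{-c|R|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating by $\beta_{\{p,q\}}$, the usual Temperley--Lieb relations give the following. The projection $e=e_{pq}$ commutes with elements trivial on $\{p,q\}$, we have $\sE_pe=\sE_qe=\delta^{-2}$, and $eae=e\,\sG_{pq}a$ whenever $a$ is trivial on $p$ or on $q$.

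Thus $\sE_pf_{pq}=\sE_qf_{pq}=0$. The diagram of $f_{pq}$ does not meet the strands outside $[p,q]$. Given two different pairs, one of them has an endpoint $x$ outside the interval of the other, and applying $\sE_x$ proves orthogonality. This is (1).

The same relations give $\sQ_{pq}\sE_p=\sQ_{pq}\sE_q=\sQ_{pq}\sG_{pq}=\sG_{pq}+\sF_{pq}$, and $\sF_{pq}=\sH_{pq}\sF_{pq}$ by (1). So the self-adjoint operator $\sQ_{pq}$ equals $(\sG_{pq}+\sH_{pq})\sQ_{pq}(\sG_{pq}+\sH_{pq})$, and expanding gives (2).

For (3), first take one layer. By (T4), $f_{pq}$ is $d$ times a Jones--Wenzl band that runs from $p$ to $q$ behind the strands in between. Applying $\sE_x$ closes strand $x$ into a circle around this band. Therefore $\sE_Rf_{pq}$ is a braid conjugate of $f_{pq}$ multiplied by $(\cos\frac{3\pi}{k}/\cos\frac{\pi}{k})^{|R|}$, and the ratio has modulus less than one. For several layers, expand $f_{pq}=\bigotimes_i(1+f_{pq}^{(i)})-1$.
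\end{proof}

\subsection{Invariant Vectors}

Let $\sS_{xy}$ be the action on $\cH_m$ of the half twist that exchanges $x$ and $y$ along an arc behind the other strands. The $\sS_{xy}$ with $x,y\in R$ generate the \emph{braids of $R$}. Under $\beta_R$ these become the braids on the last $|R|$ strands. Let $P_R$ be the orthogonal projection onto the vectors they fix.

\begin{lemma}\label{invariants}
There is a constant $b_0$ such that the following hold whenever $|R|\geq b_0$.
\begin{enumerate}
\item If $a$ and $a'$ are trivial on $R$, then
$$ \big|\langle\iota_\gamma a,\iota_{\gamma'}a'\rangle-\mathbf 1_{\gamma=\gamma'}\langle a,a'\rangle\big| \;\leq\; Ce^{-c|R|}\,\|a\|\,\|a'\| \;. $$
Moreover, $\sum_\gamma\|a_\gamma\|^2\leq2\|\sum_\gamma\iota_\gamma a_\gamma\|^2$ if all the $a_\gamma$ are trivial on $R$.
\item The range of $P_R$ consists of the sums $\sum_\gamma\iota_\gamma a_\gamma$ with all the $a_\gamma$ trivial on $R$.
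\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R$ consists of the last $b$ strands. Put $\eta=\gamma^{-1}\gamma'$. By (T3),
$$ \langle\iota_\gamma a,\iota_{\gamma'}a'\rangle \;=\; \kappa^2\delta^{-m}\sum_{j\,=\,\eta j}\Tr\big(\pi_j(a)^*U_\eta\pi_j(a')\big)\cdot\Tr\big(U_\eta|\cV_{b,j}\big) \;. $$
If $\eta=1$, the last factor is given by~(\ref{dim}), and its main term yields $\tr(a^*a')$. If $\eta\neq1$, the last factor is a product of one dimension for each cycle of $\eta$, so it is $O(\delta^be^{-cb})$. In both cases the first factors have absolute sum at most $\delta^{m-b}\|a\|\|a'\|$, by (T2). This proves the estimate in (1), and the second assertion follows for large $b_0$.

For (2), consider the closure of the image of $B_b$ at all the distinct levels together. The derived algebra of its Lie algebra is semisimple. By Theorem~\ref{density} it maps onto $\bigoplus_j\mathfrak{su}(\cV_{b,j})$ at each level. For large $b$, simple factors at different levels have different dimensions by~(\ref{dim}). Hence the closure contains the product $G$ of all these special unitary groups.

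An operator fixed by the braids commutes with $G$. So its block from $j$ to $j'$ lies in
$$ \Hom(\cV_{m-b,j},\cV_{m-b,j'})\otimes\Hom_G(\cV_{b,j},\cV_{b,j'}) \;. $$
Once the dimensions in each layer exceed $r$, Schur--Weyl duality says that the second factor is spanned by the $U_\gamma$ with $\gamma j=j'$. The operator thus has the stated form. The converse is clear.
\end{proof}

\section{The Spectral Gap}\label{section-gap}

We first show that an eigenvector of $\sQ$ near the top of the spectrum comes from elements of bounded degree. We then compute $\sQ$ on such elements to precision $o(1/m)$.

\subsection{One Strand, Many Partners}

For distinct $p,x,y$, straightening a zigzag shows that $\sC_{px}\sC_{py}^*$ is the action of a braid. Hence the block matrix $(\sC_{px}\sC_{py}^*)_{x,y\in I}$ has $\delta^2$ on its diagonal and unitaries elsewhere, and
\begin{equation}\label{monogamy}
0\;\leq\;\sum_{x\in I}\sQ_{px} \;\leq\; \delta^2+|I|-1 \qquad (p\notin I).
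\end{equation}
This is a braided form of the monogamy of entanglement, cf.~\cite{KKR}. We need to understand when it is nearly an equality.

There is a sign $\epsilon=\epsilon(p,x,y)$ such that
\begin{equation}\label{triangle}
\sQ_{px}\sQ_{py} \;=\; \sQ_{px}\,\sS_{xy}^{\epsilon} \;=\; \sS_{xy}^{\epsilon}\,\sQ_{py} \;.
\end{equation}
Indeed, the three arcs bound a triangle that meets no other strand. After conjugating by a braid we have $(x,p,y)=(1,2,3)$, and the half twist is $\theta_1^{-1}\theta_2\theta_1=\theta_2\theta_1\theta_2^{-1}$ or $\theta_1\theta_2\theta_1^{-1}=\theta_2^{-1}\theta_1\theta_2$ in the standard generators $\theta_i$. The cup-cap tangles $u_1,u_2$ satisfy, up to isotopy, $u_i\theta_i=\theta_iu_i=u_i$ and $u_1u_2=u_1\theta_2^{\epsilon}\theta_1^{\epsilon}=\theta_2^{\epsilon}\theta_1^{\epsilon}u_2$ for both signs. So~(\ref{triangle}) holds with $\epsilon=1$ in the first case, and with $\epsilon=-1$ in the second.

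\begin{lemma}\label{stable}
Let $v\in\cH_m$ be a unit vector with $\langle v,\sQ v\rangle\geq1-4/m$, where $m$ is large. Then the average of $\|v-\sS_{xy}v\|^2$ over all pairs $xy$ is at most $C/m$.
\end{lemma}

\begin{proof}
Put $\Sigma_p=\sum_{x\neq p}\sQ_{px}$ and $\Lambda=\delta^2+m-2$. The numbers $\ell_p=\Lambda-\langle v,\Sigma_pv\rangle$ are nonnegative by~(\ref{monogamy}), and their average is at most $\delta^2+3$. By~(\ref{triangle}),
$$ \|\sC_{px}(1-\sS_{xy}^\epsilon)v\|^2 \;=\; \big\langle v,(\sQ_{px}+\sQ_{py}-\sQ_{px}\sQ_{py}-\sQ_{py}\sQ_{px})v\big\rangle \;. $$
Sum this over ordered pairs $x \neq y$, using $\sQ_{px}^2=\delta^2\sQ_{px}$. The result is $2\langle v,\Sigma_p(\Lambda-\Sigma_p)v\rangle\leq2\Lambda\ell_p$. Therefore
\begin{equation}\label{triples}
\sum_{p,x,y}\|\sC_{px}(1-\sS_{xy}^{\epsilon(p,x,y)})v\|^2 \;\leq\; Cm^2 \;.
\end{equation}

It remains to remove the cap. Fix $x,y$, and choose a set $I$ of at least $m/3$ strands $p$ with a common sign $\epsilon(p,x,y)=\epsilon$. Let $B_x$ and $B_y$ be the averages of $\sQ_{px}$ and of $\sQ_{py}$ over $p\in I$. Applying~(\ref{monogamy}) at $x$, to $I$ and to the remaining strands, gives
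$$ 0\;\leq\; B_x\;\leq\;1+\delta^2/|I| \;, \qquad \langle v,B_xv\rangle\;\geq\;1-\ell_x/|I| \;. $$
It follows that $\|v-B_xv\|^2\leq(\delta^2+\ell_x)/|I|$, and likewise for $y$. Let $u=v-\sS_{xy}^\epsilon v$. Since $B_x\sS_{xy}^\epsilon=\sS_{xy}^\epsilon B_y$,
$$ u \;=\; B_xu+(v-B_xv)-\sS_{xy}^\epsilon(v-B_yv) \;. $$
Also $\|B_xu\|^2\leq2\langle u,B_xu\rangle$. Hence
$$ \|v-\sS_{xy}v\|^2 \;=\; \|u\|^2 \;\leq\; \frac Cm\Big(\sum_{p\in I}\|\sC_{px}u\|^2+1+\ell_x+\ell_y\Big) \;. $$
Now average over $x,y$ and use~(\ref{triples}).
\end{proof}

\begin{lemma}\label{apriori}
For $v$ as in Lemma~\ref{stable}, there are $a_\gamma\in\cA_m$ such that
$$ \Big\|v-\sum_\gamma\iota_\gamma a_\gamma\Big\|^2\leq\frac Cm \;, \qquad \sum_\gamma\sum_S(1+|S|)\,\|(a_\gamma)_S\|^2\leq C \;. $$
\end{lemma}

\begin{proof}
Let $|R'|=b=b_0+1$. Under the braids of $R'$, the space $\cH_m$ is an orthogonal sum of copies of the representations $\Hom(\cV_{b,j},\cV_{b,j'})$. These are finitely many, finite-dimensional, and independent of $m$. Therefore
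$$ \|v-P_{R'}v\|^2 \;\leq\; C\sum_{x,y\in R',\;x<y}\|v-\sS_{xy}v\|^2 \;. $$
By Lemma~\ref{stable} and averaging, some set $R$ of size $b_0$ satisfies $\sum_{x\notin R}\|v-P_{R\cup\{x\}}v\|^2\leq C$. In particular $\|v-P_Rv\|^2\leq C/m$.

By Lemma~\ref{invariants}, $P_Rv=\sum\iota_\gamma a_\gamma$ with $a_\gamma$ trivial on $R$ and $\sum\|a_\gamma\|^2\leq2$. For $x\notin R$ write similarly $P_{R\cup\{x\}}v=\sum\iota_\gamma a'_\gamma$. Since $a'_\gamma$ is trivial on both $x$ and $R$,
$$ \sum_\gamma\|(1-\sE_x)a_\gamma\|^2 \;\leq\; \sum_\gamma\|a_\gamma-a'_\gamma\|^2 \;\leq\; 2\|P_Rv-P_{R\cup\{x\}}v\|^2 \;\leq\; 2\|v-P_{R\cup\{x\}}v\|^2 \;. $$
Summing over $x$ counts each component $(a_\gamma)_S$ exactly $|S|$ times.
\end{proof}

\subsection{Small Supports}

Let $\sG$ be the average of the $\sG_{pq}$. On degree $i$ it acts as the scalar $\binom{m-i}{2}/\binom m2$. Thus it fixes the scalars, and is at most $1-3.9/m$ on their orthogonal complement, for large $m$. The next lemma allows us to replace $\sQ$ by $\sG$.

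\begin{lemma}\label{small}
Suppose that all components of $a$ have degree at most $m^{1/16}$, and all components of $a'$ have degree at most $m^{1/2}$. Then
$$ \|(\sQ-\sG)a\|\leq Cm^{-15/16}\|a\| \;, \qquad \big|\langle\iota_{\gamma'}a',\iota_\gamma(\sQ-\sG)a\rangle\big|\leq Cm^{-17/16}\|a\|\|a'\| \;. $$
\end{lemma}

\begin{proof}
Let $\|a\|=\|a'\|=1$ and $D=m^{1/16}$. For $p<q$, let $\Pi_{pq}$ project onto the components whose support contains $p$ and $q$, and has at most $D$ points outside $[p,q]$. For a given support, $p$ must be among its first $D+1$ points and $q$ among its last $D+1$. So $\sum\Pi_{pq}\leq(D+1)^2$, and by duality
$$ \Big\|\sum_{p<q}y_{pq}\Big\|^2\;\leq\;(D+1)^2\sum_{p<q}\|y_{pq}\|^2 \qquad\text{whenever }\; y_{pq}=\Pi_{pq}y_{pq} \;. $$
By Lemma~\ref{local}, $\sF_{pq}$ and $\sQ_{pq}$ commute with $\sE_x$ for $x\notin[p,q]$. Hence this inequality applies to $\sF_{pq}a$ and to $\sH_{pq}\sQ_{pq}\sH_{pq}a$. We also have $\sum\|\sH_{pq}a\|^2\leq D^2$ and $\sF_{pq}^*=\sF_{pq}^*\sH_{pq}$. For every set $\mathcal P$ of pairs we obtain
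\begin{equation}\label{three}
\Big\|\sum_{\mathcal P}\sF_{pq}a\Big\|+\Big\|\sum_{\mathcal P}\sF_{pq}^*a\Big\|\;\leq\; CD\sqrt{|\mathcal P|} \;, \qquad \Big\|\sum_{p<q}\sH_{pq}\sQ_{pq}\sH_{pq}a\Big\|\;\leq\; CD^2 \;.
\end{equation}
Taking all pairs and using Lemma~\ref{local}(2) gives the first claim.

For the second claim, the last sum in~(\ref{three}) contributes $O(D^2/m^2)$. There are at most $2m^{7/4}$ pairs with $p\leq m^{3/4}$ or $q-p\leq m^{3/4}$, and by~(\ref{three}) they contribute $O(Dm^{7/8-2})=O(m^{-17/16})$.

Consider any other pair $p<q$. Suppose first that $a$ and $a'$ each have a single support, and let $S$ be the union of the two. Both $a'$ and $\sF_{pq}a$ are trivial on $[1,p)\setminus S$, which has at least $\frac12m^{3/4}$ elements. Let $R=(p,q)\setminus S$, which is equally large. Lemmas~\ref{invariants}(1) and~\ref{local}(3) give
$$ \big|\langle\iota_{\gamma'}a',\iota_\gamma\sF_{pq}a\rangle\big| \;\leq\; \big|\langle a',\sE_R(f_{pq})\,\sG_{pq}a\rangle\big|+Ce^{-cm^{3/4}} \;\leq\; Ce^{-cm^{3/4}} \;. $$
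The same holds for $\sF_{pq}^*$, with the roles of $a$ and $a'$ exchanged in the middle term. In general, decompose $a$ and $a'$ by support. There are only $e^{O(\sqrt m\log m)}$ terms, so these pairs are negligible.
\end{proof}

\subsection{Proof of Proposition~\ref{gap}}

Let $v$ be a unit eigenvector of $\sQ$ on $\cH_m$, with eigenvalue $\lambda\geq1-3.5/m$. Take $a_\gamma$ from Lemma~\ref{apriori}. Discarding their components of degree above $m^{1/2}$ still approximates $v$ within $Cm^{-1/4}$. By the two parts of Lemma~\ref{small}, every $a$ with degrees at most $m^{1/16}$ satisfies
\begin{equation}\label{test}
\big|\langle v,\iota_\gamma(\lambda-\sG)a\rangle\big| \;=\; \big|\langle v,\iota_\gamma(\sQ-\sG)a\rangle\big| \;\leq\; Cm^{-17/16}\|a\| \;.
\end{equation}
On positive degrees $\lambda-\sG\geq0.4/m$. Hence $|\langle v,\iota_\gamma a\rangle|\leq Cm^{-1/16}\|a\|$ if, in addition, $\tr a=0$.

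Now discard the components of the $a_\gamma$ of degree above $m^{1/16}$. We get $v=v_0+v_1+O(m^{-1/32})$, where $v_0$ comes from the scalars and $v_1$ from the remaining positive degrees. We have just shown that $\langle v,v_1\rangle=O(m^{-1/16})$. Lemma~\ref{invariants}(1), applied to each support, gives $\langle v_0,v_1\rangle=O(e^{-cm})$. Therefore $\|v_1\|^2=O(m^{-1/32})$, and since $Pv_0=v_0$,
$$ \|v-Pv\|\;\leq\; Cm^{-1/64} \;. $$
In particular $|\langle v,\iota_\gamma1\rangle|\geq c$ for some $\gamma$. Taking $a=1$ in~(\ref{test}) gives $\lambda\leq1+Cm^{-17/16}$.

Let $P'$ project onto the span of all such eigenvectors. Its rank is at most $2\Tr P\leq2|\Gamma|$, so $\|P'(1-P)\|\leq Cm^{-1/64}$, and $P'\leq P+Cm^{-1/64}$. Finally,
$$ \sQ \;\leq\; 1-\frac{3.5}{m}+\Big(\frac{3.5}{m}+Cm^{-17/16}\Big)P' \;\leq\; 1-\frac{3.5}{m}(1-P)+Cm^{-65/64} \;, $$
which implies the proposition. \hfill\qed

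\section{Moments of the Tangle}\label{section-moments}

\subsection{Decay in the Free Model}

Let the \emph{pattern} $\xi_t$ record which columns are new, open and finished after $t$ rows. For a fixed list of layers, define
$$ \Phi_t \;=\; \E^*\big[\,\psi_t\psi_t^*\mid\xi_t\,\big]\;\in\;\cH_{m_t} \;, \qquad \Omega_m\;=\;\kappa\sum_\gamma\iota_\gamma1\;\in\;\cH_m \;. $$
For a random vector $Y$ write $\|Y\|_*^2=\E^*\|Y\|^2$, and put $u_t=\|(1-P)\Phi_t\|_*$. Since $U_\gamma\psi_t=\psi_t$,
\begin{equation}\label{trace}
\langle\iota_\gamma1,\psi_t\psi_t^*\rangle \;=\; \kappa\prod_{\text{layers}}X_t \;.
\end{equation}

\begin{prop}\label{moments}
For every list of layers:
\begin{enumerate}
\item $\|\Phi_t\|_*\leq C$ for all $t$.
\item $\|\Phi_t-\Omega_{m_t}\|_*\to0$ as $n\to\infty$, uniformly for $T\leq t\leq n-M$.
\item $u_t\leq C\left(\frac{n-t}{n}\right)^{3/4}$ for $n/2\leq t\leq n-M$.
\end{enumerate}
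\end{prop}

\begin{proof}
Row $t$ is determined by $\xi_{t-1}$ and $\xi_t$, and given $\xi_{t-1}$ it is independent of the earlier rows. Hence $\Phi_t=\cT_t\Phi_{t-1}$, where $\cT_t$ applies the tangle of row $t$ and then takes the expectation given $\xi_t$.

Let $m=\max(m_{t-1},m_t)$. At a cap, the tangle is $\sC_{pq}$ with $pq$ uniform given $\xi_{t-1}$. At a cup, it is $\sC_{pq}^*$ with $pq$ uniform given $\xi_t$, because the law of the patterns is invariant under permuting the columns. By Jensen's inequality and Cauchy--Schwarz, every function $Y$ of $\xi_{t-1}$ satisfies
\begin{equation}\label{step}
\|\cT_tY\|_*^2\;\leq\;\begin{cases}
\|Y\|_*^2 & \text{at a slide,}\\
\E^*\langle Y,\sQ Y\rangle & \text{at a cap,}\\
\|Y\|_*\,\big(\E^*\langle\cT_tY,\sQ\,\cT_tY\rangle\big)^{1/2} & \text{at a cup.}
\end{cases}
\end{equation}
Proposition~\ref{gap} gives $\|\cT_t\|^2\leq1+Cm^{-1.01}$ in all cases. The product of these factors is bounded, since $m_t\geq\frac12\min(t,n-t)$. This proves (1).

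For $t\leq T$ all rows are cups, $m=2t$, and $X_t=1$. By~(\ref{trace}) and Lemma~\ref{invariants}(1), $P\Phi_t=\Omega_m+O(e^{-cm})$ and $\|\Omega_m\|^2=\kappa^2|\Gamma|+O(e^{-cm})$. For large $t$, the last line of~(\ref{step}), the inequality of the means and Proposition~\ref{gap} give
$$ \|\Phi_t\|_*^2+\frac3m\,u_t^2\;\leq\;\|\Phi_{t-1}\|_*^2+Cm^{-1.01} \;. $$
Thus $(1+\frac{3}{2t})u_t^2\leq u_{t-1}^2+Ct^{-1.01}$, which implies $u_T\to0$.

Put $N_t=\|\Phi_t-\Omega_{m_t}\|_*^2$, so that $N_T\to0$. Slides and caps take $\Omega$ to $\Omega$ by~(\ref{capinv}), so at these rows $N_t\leq N_{t-1}+Cm^{-1.01}$. At a cup $\E^*\langle\Omega_{m_t},\Phi_t\rangle$ does not change, again by~(\ref{capinv}), and expanding the square gives the same bound. The sum of $m^{-1.01}$ over $T<t\leq n-M$ tends to zero. This proves (2).

For (3), note that slides commute with $P$, caps preserve the range of $P$, and hence cups preserve its kernel. So $u_t\leq u_{t-1}$ at a slide. At a cap $m\leq2(n-t+1)$, and
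$$ u_t\;\leq\;(1-3/m)^{1/2}\,u_{t-1}\;\leq\;\exp\Big(-\frac{3}{4(n-t+1)}\Big)\,u_{t-1} \;. $$
At a cup write $P\Phi_{t-1}=\sum z_\gamma\iota_\gamma1$, where $\E^*|z_\gamma|^2\leq C$. By~(\ref{capinv}), this part adds $(1-P)\sum\iota_\gamma\E^*[z_\gamma f_{pq}\mid\xi_t]$ to $(1-P)\Phi_t$. The $\binom m2$ elements $f_{pq}$ are orthogonal, so the addition has norm at most $C/m$, and $u_t\leq u_{t-1}+C/m$.

Let $y_t=u_t\left(\frac{n}{n-t+1}\right)^{3/4}$ for $t\geq n/2$. It does not increase at caps. At another row it is multiplied by at most $e^{1/(n-t)}$, and at a cup it also gains at most $Cn^{3/4}(n-t)^{-7/4}$. By~(\ref{sums}), $y_t$ stays bounded.
\end{proof}

The exponent $3/4$ in part (3) exceeds the exponent $1/2$ in Lemma~\ref{compare}. This is what lets us pass from links to knots.

\subsection{The Length of the Tangle}

\begin{lemma}\label{length}
At every level $k\in\cL$, the random knot satisfies $\E\,(X_{n-M}-1)^2\to0$.
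\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and let $t_0=\lfloor(1-\varepsilon)n\rfloor$. Proposition~\ref{moments}(2) and~(\ref{trace}), with one and with two layers of level $k$, show that $\E^*X_{t_0}$ and $\E^*X_{t_0}^2$ tend to $1$. By Lemma~\ref{compare}, $\E(X_{t_0}-1)^2\to0$.

Suppose that row $t+1>t_0$ is a cap $pq$, and let $m=m_t$. With $f_{pq}$ and $\psi_t$ taken in a single layer,
$$ X_{t+1}-X_t\;=\;d^{-m/2}\langle\psi_t,f_{pq}\psi_t\rangle \;. $$
Let $\mu_t$ be the average of this expression over $pq$. In the moment space with two layers,
$$ \E^*(X_{t+1}-X_t)^2=\kappa^{-1}\E^*\langle\iota_1a,\Phi_t\rangle \;, \qquad \E^*\mu_t^2=\kappa^{-1}\E^*\langle\iota_1a',\Phi_t\rangle \;, $$
where $a$ is the average of $f_{pq}\otimes f_{pq}$, and $a'$ is the average of $f_{pq}\otimes f_{p'q'}$ over two independent pairs. By orthogonality $\|a\|\leq C/m$ and $\|a'\|\leq C/m^2$.

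Each $f_{pq}\otimes f_{p'q'}$ has trace zero, and a braid conjugates it into $\cA_4\otimes1$. Braid conjugation does not affect the projection $P$. So Lemma~\ref{invariants}(1) shows that $P\iota_1a$ and $P\iota_1a'$ are $O(e^{-cm})$. Hence
$$ \E^*(X_{t+1}-X_t)^2\leq C\big(u_t/m+e^{-cm}\big) \;, \qquad \E^*\mu_t^2\leq C\big(u_t/m^2+e^{-cm}\big) \;. $$
The exponential terms are negligible, since $m\geq M/2$.

Let $t_0\leq t<t'\leq n-M$ with $n-t\leq2(n-t')$, and put $x=(n-t')/n$. Split $X_{t'}-X_t$ into a martingale and the sum of the $\mu_i$. There are at most $xn$ steps, each with $m\geq xn/2$. By Proposition~\ref{moments}(3) and Lemma~\ref{compare},
$$ \E^*(X_{t'}-X_t)^2\leq Cx^{3/4} \;, \qquad \E(X_{t'}-X_t)^2\leq Cx^{1/4} \;. $$
Summing the $L^2$ norms over dyadic intervals gives $\E(X_{n-M}-X_{t_0})^2\leq C\varepsilon^{1/4}$, with $C$ independent of $\varepsilon$. Now let $\varepsilon\to0$.
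\end{proof}

\section{Limit Distribution}\label{section-limit}

\subsection{The Last Rows}

Here we keep the levels $k\in F$ apart, and mark them by a subscript. The last $M$ rows are caps, so $\psi_k=\psi_{n-M}$ has $2M$ endpoints. Let $X_k=d_k^{-M}\|\psi_k\|^2$. Let $\phi^s_k$ be the mirror image of the last $M$ rows of $K_n^s$. Then $\|\phi_k^s\|^2=d_k^M$, and we put
$$ W_k(s)\;=\;[K_n^s]_k/\kappa_k\;=\;\langle\phi^s_k,\psi_k\rangle/\kappa_k \;. $$
These definitions make sense in the free model as well. There the family $(\phi^s)$ is independent of the first $n-M$ rows, and each $\phi^s$ is distributed as the tangle $\psi_M$ formed by $M$ random cups.

Fix exponents $\alpha=(\alpha_k)$ and $\alpha'=(\alpha'_k)$, not all zero, and let
$$ g(s)\;=\;\prod_kW_k(s)^{\alpha_k}\,\overline{W_k(s)}^{\,\alpha'_k}\;-\;\mathbf 1_{\alpha=\alpha'}\prod_k\alpha_k!\,X_k^{\alpha_k} \;. $$
We want the average of $g$ to be small even after multiplying by the writhe factor in~(\ref{bracket}). That factor depends on the orientations of the strands, and so on the whole diagram. To remove it we use the box norm~\cite{Go}. Split $s=(x,y)$ into two halves, and define
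$$ \Box\;=\;\operatorname*{avg}_{x,x',y,y'}\;g(x,y)\,\overline{g(x',y)}\;\overline{g(x,y')}\,g(x',y')\;\geq\;0 \;. $$
Two applications of Cauchy--Schwarz show that, for any functions $\chi,\chi'$ of modulus one,
\begin{equation}\label{box}
\Big|\operatorname*{avg}_{x,y}\;\chi(x)\chi'(y)\,g(x,y)\Big|^4\;\leq\;\Box \;.
\end{equation}

\begin{lemma}\label{boxlemma}
$\E\,\Box\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The first $n-1$ rows determine the diagram. By Lemma~\ref{compare}, it suffices to prove
\begin{equation}\label{goal}
\E^*\Box\;\leq\;C\big((M/n)^{3/4}+e^{-cM}\big) \;.
\end{equation}
The polynomial $\Box$ is homogeneous of degree $r_k=2(\alpha_k+\alpha'_k)$ both in $\psi_k$ and in its conjugate. Take $r_k$ layers of level $k$. Then $\Box=\langle\Theta,\psi\psi^*\rangle$, where $\Theta\in\cH_{2M}$ depends only on the $\phi^s$. If $\Theta_0=\E^*\Theta$, then
\begin{equation}\label{split}
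\E^*\Box\;=\;\E^*\langle\Theta_0,(1-P)\Phi_{n-M}\rangle\;+\;\E^*\langle\Theta_0,P\Phi_{n-M}\rangle \;.
\end{equation}

We claim that $\|\Theta_0\|\leq C$. Expanding the four factors of $\Box$ writes $\Theta_0$ as a sum of at most $16$ expectations of tensor products. Up to constants, each tensor factor is $\phi^s_k(\phi^{s'}_k)^*$, or the operator $d_k^{-M}\cdot1$ which has bounded norm. The squared norm of such an expectation is the expected inner product of two independent copies. By H\"older's inequality, it is bounded in terms of the moments $\E^*|\langle\phi_k,\tilde\phi_k\rangle|^{2i}$ of bounded order, where $\phi,\tilde\phi$ are independent copies of $\psi_M$. This moment equals $\|\E^*\Phi_M\|^2$ for $i$ layers of level $k$, and is bounded by Proposition~\ref{moments}(1). The claim follows. By Proposition~\ref{moments}(3), the first term of~(\ref{split}) is $O((M/n)^{3/4})$.

In the second term, $P$ replaces each $\psi_k$ by an independent uniformly random vector of the same length. By homogeneity we can take out $\E^*\prod X_k^{r_k}$, which is bounded by~(\ref{trace}), and assume $X_k=1$. For $\psi$ uniform on the sphere of radius $d^{M/2}$ in $\C^N$,
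$$ \E\prod_{i=1}^{r}\langle\phi_i,\psi\rangle\langle\psi,\phi'_i\rangle\;=\;\frac{d^{Mr}}{N(N+1)\cdots(N+r-1)}\;\operatorname{per}\big(\langle\phi_i,\phi'_{i'}\rangle\big)_{i,i'} \;. $$
By~(\ref{dim}), up to $O(e^{-cM})$, the moments of the $W_k(s)$ are therefore those of complex Gaussians that are independent for different $k$ and have covariances $\rho_k(s,s')=d_k^{-M}\langle\phi_k^s,\phi_k^{s'}\rangle$. If the covariances among the four words in $\Box$ vanished, then its four factors would be independent with mean zero. So the second term of~(\ref{split}) is at most
$$ Ce^{-cM}\;+\;C\sum_k\;\sum_{\text{six pairs}}\E^*\operatorname{avg}|\rho_k(s,s')| \;. $$

The inner product $\langle\phi^s,\phi^{s'}\rangle$ is the bracket of a link with one component for each of the $M$ rows. The two components from the innermost pair of rows lie behind all the others, and split off. Continuing in this way, we see that the link is a split union of $M/2$ links of two components. The $i$th is a Hopf link if $s_i\neq s_i'$ and the endpoints of its two rows interlace. Otherwise it is an unlink. Each Hopf link multiplies $|\rho_k|$ by $\cos\frac{2\pi}{k}/\cos\frac\pi k<1$.

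In the free model the pairs of rows interlace independently, with probability $1/3$. Any two of the four words are independent in at least $M/4$ coordinates. Hence $\E^*\operatorname{avg}|\rho_k(s,s')|\leq e^{-cM}$, and~(\ref{goal}) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{quenched} and Corollary~\ref{indep}}\label{finish}

Orient $K_n$. Exchanging two adjacent caps keeps the orientation of every segment, and affects only the crossings of each of these two rows with the columns of the other. So $w(K_n^s)=w(K_n)+\sum_iw_is_i$, with $w_i\in\{0,\pm2\}$ depending only on $K_n$. The writhe factors in~(\ref{bracket}) thus have the form $\chi(x)\chi'(y)$, and they cancel when $\alpha=\alpha'$. By~(\ref{box}) and Lemmas~\ref{boxlemma} and~\ref{length},
$$ 2^{-M/2}\sum_s\;\prod_{k\in F}J_k(K_n^s)^{\alpha_k}\;\overline{J_k(K_n^s)}^{\,\alpha'_k}\;\longrightarrow\;\mathbf 1_{\alpha=\alpha'}\prod_{k\in F}\alpha_k! $$
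in probability, uniformly over $L$-regular words. By Lemma~\ref{typical}, the same holds without conditioning on the word.

The right side is the corresponding moment of $Z$, and $Z$ is determined by its moments. Every subsequence has a further subsequence along which all these empirical moments converge almost surely. Along it the empirical distribution of $J(K_n^s)$ converges weakly to the law of $Z$. This proves Theorem~\ref{quenched}, and with it Theorem~\ref{main}.

For Corollary~\ref{indep}, note that exchanging rows keeps $\sigma$ and preserves the law of $\tau$. We may therefore replace $K_n$ by $K_n^s$ in both expectations, and average over $s$. With high probability $|w(K_n^s)-w(K_n)|\leq M=o(n)$ for all $s$, so both statements follow from Theorem~\ref{quenched}. \hfill\qed

\subsection{Remarks}

The root $e^{2\pi i/k}$ cannot be replaced by an arbitrary primitive $k$th root of unity. The value $V_K(e^{2\pi i/k})$ is a cyclotomic integer, and its conjugates are the values at the other primitive roots. Only finitely many such integers have all their conjugates below a given bound, while the limit in Theorem~\ref{main} has no atoms. Hence the largest conjugate tends to infinity in probability. For example, $|V_{K_n}(e^{4\pi i/5})|\to\infty$ in probability.

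Corollary~\ref{indep} gives the Gaussian limit for almost every fixed $\sigma$. The Petaluma model with $2n+1$ petals corresponds to the special choice $\sigma(i)=ni \bmod (2n+1)$, see~\cite{EHLN}, and our proof does not cover it. There the pattern $\xi_t$ leaves each strand at most one possible partner for the next cap, so~(\ref{monogamy}) gives no information. We conjecture that Theorem~\ref{main} holds in that model too, with the same variances.

\end{document}
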